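\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\tO}{\tilde{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}

\title{Generalized Poset Sorting on Every Graph:\\
A Nearly Tight Quantum Bound and Near-Linear Classical Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized poset sorting problem (GPS) [Jiang et al., ICALP 24], an unknown poset of width $k$ on $n$ elements must be recovered by comparing only pairs that are adjacent in a given query graph. On the complete graph the query complexity is $\tilde\Theta(nk)$. The central question is whether this bound holds on every graph.

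We prove that it does for quantum queries: $\tO(nk)$ queries suffice for every graph and every $k$, and this is optimal up to logarithmic factors. The algorithm learns the relation on every edge even when the graph does not determine the poset. For $k=1$ it learns any acyclic orientation of any graph with $\tO(n)$ queries, where classical algorithms need $\Omega(n^2)$.

The same framework gives classical algorithms on every graph. We sort posets of width two with $\tO(n)$ queries, which extends the recent near-linear bounds for total orders to graphs with arbitrarily many incomparable edges. For every width, we find all minimal elements with $\tO(nk^2)$ queries. The classical complexity of GPS for $k\ge3$ remains open.
\end{abstract}

\section{Introduction}

We study the \emph{generalized poset sorting} problem (GPS) of Jiang, Wang, Zhang and Zhang~\cite{JWZZ} on arbitrary graphs. The input is a \emph{query graph} $G=(V,E)$ whose $n$ vertices carry an unknown poset $\cP=(V,\prec)$ of width at most $k$. Querying an edge $\{u,v\}$ reveals whether $u\prec v$, $v\prec u$, or the two are incomparable. Every cover relation of $\cP$ is promised to be an edge, and the task is to recover $\cP$ with few queries.

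Two special cases are well understood. If $G$ is complete, GPS is \emph{poset sorting}~\cite{FT}, whose query complexity is $\Theta(nk+n\log n)$~\cite{DKMRV}. If $k=1$, it is \emph{generalized sorting}~\cite{HKK}. There the best bound on dense graphs stayed at $\tO(n^{3/2})$ for fifteen years~\cite{HKK,KN}.\footnote{The notation $\tO$ hides factors polylogarithmic in $n$.} In 2026 it was improved to $\tO(n^{4/3})$~\cite{BFa}, to $O(n\log^4n)$~\cite{KPS}, and finally to $O(n\log n)$~\cite{DM,BFb}.

\paragraph{Our focus.}
Jiang et al.\ name $\tO(nk)$ queries on all graphs as the ideal goal for GPS. They reach it on complete bipartite graphs, and obtain $\tO(nk^2)$ on Erd\H{o}s--R\'enyi graphs. For arbitrary graphs they obtain $\tO(nk+n^{3/2})$, provided that no edge joins incomparable elements. We ask what can be done with no assumption on the graph or on its incomparable edges. We know of no published near-linear bound in this generality for any $k\ge2$.

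\paragraph{Technical challenges.}
The new algorithms for total orders first predict the edge directions with $\tO(n)$ errors, and then repair the prediction by the method of~\cite{LRSZ}. There are two obstacles to doing the same for posets.
\begin{itemize}
\item \textbf{The repair step fails.} Suppose that $\cP$ is a disjoint union of chains and that every edge other than a cover relation is incomparable. The prediction ``all edges are incomparable'' then has fewer than $n$ errors, and it says nothing about $\cP$.
\item \textbf{The last errors are the hardest to find.} Errors are located by sampling, which becomes more expensive as they become rare. Even for a total order, a single error can hide among $\Omega(n^2)$ edges (Remark~\ref{rem:acyclic}).
\end{itemize}

\subsection{Our Results}

Our main result is that the ideal bound holds on every graph when edges may be queried in superposition.

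\begin{theorem}[Quantum Queries]\label{thm:quantum}
There is a quantum algorithm that, for every graph and every poset of width at most $k$, determines the relation on every edge with high probability using $\tO(nk)$ queries. In particular, it solves GPS on every query graph. For every $1\le k\le n$, solving GPS on the complete graph with bounded error requires $\Omega(nk)$ quantum queries.
\end{theorem}

Thus, for quantum algorithms, no graph is harder than the complete graph by more than a polylogarithmic factor. The general bound for oracle identification~\cite{Kot} gives only $\tO(\sqrt{|E|\,nk})$, which is $\tO(n^{3/2}\sqrt k)$ on dense graphs.

\begin{remark}\label{rem:acyclic}
The algorithm does not use the promise on cover relations. For $k=1$ it therefore learns any acyclic orientation of any graph with $\tO(n)$ queries. Classically this problem~\cite{ATT} needs $\Omega(n^2)$ queries, even with randomness. Indeed, if all edges of $K_{n/2,n/2}$ point from left to right, any one of them can be reversed without creating a cycle. So the quantum speedup is nearly quadratic, although ordinary sorting has no asymptotic speedup~\cite{HNS}.
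\end{remark}

The remaining results use classical queries and hold on every query graph. The first settles, up to logarithmic factors, the smallest width at which incomparable edges exist.

\begin{theorem}[Width Two]\label{thm:two}
There is a randomized algorithm that solves GPS for posets of width at most two with high probability using $\tO(n)$ queries.
\end{theorem}

For larger widths we solve the basic selection problem, which was studied on the complete graph in~\cite{DKMRV,FZGW}.

\begin{theorem}[Minimal Elements]\label{thm:min}
There is a randomized algorithm that finds all minimal elements of a GPS instance of width at most $k$ with high probability using $\tO(nk^2)$ queries.
\end{theorem}

\paragraph{Few incomparable edges.}
We also obtain the following by-product.

\begin{theorem}\label{thm:few}
There is a randomized algorithm that solves GPS with high probability using $\tO(nk^2+\iota)$ queries, where $\iota$ is the number of incomparable edges. If $\iota=0$ is promised, $\tO(nk)$ queries suffice.
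\end{theorem}

An interval order of width $k$ has fewer than $nk$ incomparable pairs, so it can be sorted with $\tO(nk^2)$ queries on every graph. The second bound removes the term $n^{3/2}$ from the result of~\cite{JWZZ} for comparable edges. It needs only a predictor for total orders, together with Lemma~\ref{lem:repair}.

\paragraph{What remains open.}
We do not settle the classical form of the question of Jiang et al. We neither prove nor rule out a near-linear classical bound for GPS when $k\ge3$. Also, our results concern queries only. As in~\cite{KPS}, the computation between queries may take exponential time.

\subsection{Technical Overview}

\paragraph{A general framework.}
There are $2^{\tO(nk)}$ posets of width at most $k$. Hence a poset that fits a random half of the edges makes only $\tO(nk)$ errors on the other half. By repeatedly doubling a random edge set, we reduce the problem to one task: given a prediction with at most $D=\tO(nk)$ errors, find all but $D/2$ of them.

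\paragraph{Finding errors.}
Roughly speaking, we show that the errors lie in a set of $M$ edges, called a \emph{container}, that can be named with $\tO(n^2k^2/M)$ bits. About that many random errors suffice to learn such a container. We draw them from a container of size $2M$ learned just before.

A random error costs $M/D$ classical queries, or $\sqrt{M/D}$ quantum queries. Listing all errors in the last container costs $\sqrt{MD}$ quantum queries. The quantum cost is therefore about
\[
\frac{n^2k^2}{M}\sqrt{\frac MD}+\sqrt{MD}.
\]
At $M=n^2k^2/D$ both terms equal $nk$, \emph{whatever the value of $D$}. So we can afford to halve the number of errors until none is left. The classical cost is about $n^2k^2/D$, and we stop at $D=n$.

The first of our two container families ranks vertices by a few landmarks. For total orders this is the error isolation method of~\cite{KPS}, as developed in~\cite{Mum,DM,BFb}. We follow the form in~\cite{BFb}, and extend it to $k$ unknown chains. Using a landmark requires finding all its errors, which is too expensive where errors are dense. We set those places aside and treat them with a second family, which describes an entire chain decomposition. The two families together give the linear dependence on $k$.

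\paragraph{Classical algorithms.}
For width two, the edges predicted to be incomparable form a bipartite graph. A parity argument finds, with $O(n)$ queries, all of them that lie on two paths covering $\cP$. The remaining errors can then be repaired as in~\cite{LRSZ}. For minimal elements, we search for errors only at the surviving candidates. All but $k$ candidates are incident to an error, so errors never become rare relative to the number of candidates.

\subsection{Related Work}

Other work on forbidden comparisons treats complete bipartite graphs~\cite{KMS}, random graphs~\cite{HKK,KN}, and graphs with few missing edges~\cite{BR}. Our sampling arguments are instances of Occam's razor~\cite{BEHW}. The only quantum tools in our upper bound are search~\cite{BBHT} and amplitude estimation~\cite{BHMT}.

\section{Preliminaries}

An upper bound $k\le n$ on the width is given, and $n$ is sufficiently large. Put
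\[
L=\lceil\log_2n\rceil,\qquad \lambda=4nkL.
\]
``With high probability'' means with probability at least $1-n^{-C}$, for any desired constant $C$. Our algorithms call subroutines polynomially many times. By a union bound, we assume in the analysis that every such guarantee holds.

By Dilworth's theorem, a poset of width at most $k$ is a union of $k$ disjoint chains. It is determined by giving, for each element, its chain, its position, and the number of elements below it on each chain. So there are at most $(kn)^n(n+1)^{nk}\le2^\lambda$ such posets on $V$.

\subsection{Models}

\paragraph{Arcs and labelings.}
Let $A$ contain the two \emph{arcs} $(u,v)$ and $(v,u)$ for each edge $\{u,v\}$. We call $u$ the \emph{row} and $v$ the \emph{column} of $(u,v)$. The true label $\chi(u,v)$ is $1$ if $u\prec v$ and $0$ otherwise. A \emph{labeling} is any assignment of bits to a set of arcs. Its \emph{errors} are the arcs where it differs from $\chi$. There are two \emph{kinds} of errors, those labeled $0$ and those labeled $1$. Every poset on $V$ defines a labeling in the same way as $\cP$ does.

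\paragraph{Queries.}
A classical query returns both true labels of an edge. A quantum query applies the map $|a,b\rangle\mapsto|a,b\oplus\chi(a)\rangle$, where $a\in A$ and $b\in\{0,1\}$. We treat both models together by setting
\[
\alpha=1\ \text{ for classical queries},\qquad \alpha=1/2\ \text{ for quantum queries}.
\]

\begin{fact}\label{fact:search}
Let $X\subseteq A$ be known, and suppose that one query decides whether an arc of $X$ is \emph{marked}. Let $h$ be the number of marked arcs. The following procedures exist.
\begin{enumerate}
\item $\proc{Sample}(X,\tau)$, for $\tau>0$, uses $\tO((1+|X|/\tau)^\alpha)$ queries and returns a marked arc or $\bot$. All marked arcs are equally likely. If $h\ge\tau$, it returns an arc with high probability.
\item $\proc{Test}(X,\delta)$, for $0<\delta<1$ and $X\neq\varnothing$, uses $\tO(\delta^{-\alpha})$ queries. With high probability it reports ``dense'' if $h\ge\delta|X|$ and ``sparse'' if $h\le\delta|X|/2$.
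\item $\proc{Collect}(X,b)$, for $b\ge\max\{h,1\}$, uses $\tO(|X|^\alpha b^{1-\alpha})$ queries and returns all marked arcs with high probability.
\end{enumerate}
\end{fact}

\begin{proof}
Classically, use uniform sampling for the first two and query all of $X$ for the third.

Quantum search finds a marked arc with $O(\sqrt{|X|/h})$ expected queries without knowing $h$, and is symmetric in the marked arcs~\cite{BBHT}. Truncating and repeating it gives \proc{Sample}. With $O(r)$ queries, amplitude estimation approximates $a=h/|X|$ within $2\pi\sqrt a/r+\pi^2/r^2$ with probability at least $8/\pi^2$~\cite{BHMT}. The median of $O(\log n)$ runs with $r=\Theta(\delta^{-1/2})$ gives \proc{Test}.

For \proc{Collect}, we may assume $b\le|X|$. For $j=\lfloor b\rfloor,\dots,1$, call \proc{Sample} with $\tau=j$ on the arcs not yet found. By induction, at most $j-1$ marked arcs remain after call $j$. The costs sum to $\tO(\sqrt{|X|b})$.
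\end{proof}

\section{A General Framework for Arbitrary Query Graphs}\label{sec:framework}

This section reduces learning the labels to finding errors. The algorithms here and in Section~\ref{sec:find} do not use the promise on cover relations.

\begin{definition}
Let $H\subseteq F\subseteq A$. We call $H$ \emph{$k$-monotone in $F$} if the columns can be partitioned into $k$ sequences with the following property: whenever $v$ precedes $v'$ in a sequence and $(u,v)\in F\setminus H$, we have $(u,v')\notin H$.
\end{definition}

The same sequences show that $H\cap X$ is $k$-monotone in $X$ for every $X\subseteq F$.

\begin{lemma}\label{lem:monotone}
For any labeling and any $b\in\{0,1\}$, the errors labeled $b$ are $k$-monotone in the set of arcs labeled $b$.
\end{lemma}

\begin{proof}
Take a chain decomposition of $\cP$. For $b=0$, list each chain in decreasing order: if $v\succ v'$ and $u\not\prec v$, then $u\not\prec v'$. For $b=1$, list each chain in increasing order: if $v\prec v'$ and $u\prec v$, then $u\prec v'$.
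\end{proof}

The following main lemma is proved in Section~\ref{sec:find}.

\begin{lemma}[Finding Errors]\label{lem:find}
Let $F\subseteq A$ be a known set that occupies at most $c$ columns, where $1\le c\le n$. Let $H$ be $k$-monotone in $F$, and suppose that one query decides membership in $H$. Given $D\ge|H|$ with $1\le D\le32\lambda$, the procedure $\proc{Find}(F,c,D)$ returns with high probability a set $H'\subseteq H$ with $|H\setminus H'|\le D/2$. It uses $\tO(nk)$ quantum queries, or $\tO(nk^2(1+c/D))$ classical queries.
\end{lemma}

\begin{lemma}[Learning the Labels]\label{lem:label}
With high probability,
\begin{enumerate}
\item $\tO(nk)$ quantum queries determine all true labels;
\item $\tO(nk^2)$ classical queries produce a labeling of $A$ with at most $n$ errors of each kind, and a poset $\cQ$ of width at most $k$ with at most $4n$ errors on $A$.
\end{enumerate}
\end{lemma}

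\begin{proof}
Suppose that a labeling has at most $D$ errors of each kind, where $1\le D\le32\lambda$. By Lemma~\ref{lem:monotone}, we can run \proc{Find} with $c=n$ on the arcs labeled $0$ and on the arcs labeled $1$, and then correct the errors found. At most $D/2$ errors of each kind remain. Call this a \emph{halving}. It costs $\tO(nk)$ quantum queries. If $D\ge n$, it costs $\tO(nk^2)$ classical queries.

Let $A_0=A$, and form $A_{j+1}$ by keeping each arc of $A_j$ independently with probability $1/2$. With high probability $A_j$ is empty for some $j=O(\log n)$. If a fixed poset has $x\ge32\lambda$ errors on $A_j$, then by a Chernoff bound it has fewer than $x/4$ errors on $A_{j+1}$ with probability at most $e^{-x/16}\le e^{-2\lambda}$. Take a union bound over $j$ and over the at most $2^\lambda$ posets. With high probability, every poset of width at most $k$ with at most $2\lambda$ errors on $A_{j+1}$ has at most $32\lambda$ errors on $A_j$.

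Starting from the empty set and decreasing $j$, we maintain a labeling of $A_j$ with at most $\lambda/2$ errors of each kind. Given one for $A_{j+1}$, choose a poset of width at most $k$ that differs from it on at most $\lambda$ arcs. One exists, since $\cP$ qualifies. The chosen poset has at most $2\lambda$ errors on $A_{j+1}$, and hence at most $32\lambda$ on $A_j$. Six halvings of its labeling of $A_j$ restore the invariant.

Once we reach $A_0$, we continue halving. In the quantum case we stop when $D<1$, so that no error remains. In the classical case we stop when $D\le n$. We then let $\cQ$ be a poset of width at most $k$ that differs from the labeling on at most $2n$ arcs. There are $O(\log n)$ halvings in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
The upper bound is the first part of Lemma~\ref{lem:label}. Under the promise, $\cP$ is the transitive closure of the arcs with true label $1$.

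For the lower bound, first let $k\ge2$ and $s=\lfloor k/2\rfloor$. Form $\lfloor n/(2s)\rfloor$ blocks, each with $s$ lower and $s$ upper elements. For each lower and upper element of a block, a free bit decides whether the first is below the second. There are no other relations inside a block. Place each block entirely below the next, and put the leftover elements in a chain on top. Every choice of the $\Omega(nk)$ bits gives a poset of width at most $k$. For $k=1$, use blocks of two elements whose order is a free bit.

A query to the poset can be simulated by $O(1)$ queries to the bits. Recovering the poset determines the parity of the bits, which needs $\Omega(nk)$ quantum queries~\cite{BBCMW}.
\end{proof}

\section{Algorithms for Finding Errors}\label{sec:find}

We prove Lemma~\ref{lem:find} in this section. Fix $F,H,c,D$ as in its statement, and call the arcs of $H$ \emph{marked}. Put
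\[
\tau=\frac{D}{8L},\qquad \delta=\frac1{64k^2}.
\]
We narrow the search in at most $4L$ steps, each of which loses at most $\tau$ marked arcs. Every step uses the following lemma.

\begin{lemma}\label{lem:draw}
Let $X\subseteq F$ and $B\ge1$. Let $\cJ$ be a family of at most $e^B$ subsets of $X$, which may depend on $H$. Make $q=\Theta((B+\log n)L)$ independent calls to $\proc{Sample}(X,\tau)$, with a sufficiently large constant. This costs $\tO(B(1+|X|/D)^\alpha)$ queries, and with high probability the following hold.
\begin{enumerate}
\item If some call returns $\bot$, then $|H\cap X|<\tau$.
\item Otherwise, every $J\in\cJ$ that contains all the returned arcs omits at most $\tau$ arcs of $H\cap X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cost and the first statement follow from Fact~\ref{fact:search}. If $J$ omits more than $\tau$ of the at most $D$ marked arcs, then all $q$ calls return arcs of $J$ with probability at most $(1-\tau/D)^q\le e^{-q/(8L)}$. Take a union bound over $\cJ$.
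\end{proof}

\subsection{Containers from Landmarks}

The first procedure halves the search space, after setting aside the places where marked arcs are dense.

\begin{lemma}\label{lem:shrink}
Let $X\subseteq F$ have size $M\ge64nk$. With high probability, $\proc{Shrink}(X)$ returns disjoint sets $X',Y'\subseteq X$ such that
\[
|X'|\le M/2,\qquad |Y'|\le\frac2\delta\,|H\cap Y'|,\qquad |(H\cap X)\setminus(X'\cup Y')|\le\tau.
\]
It uses $\tO\big(nk^{2\alpha}+\frac{nk^2c}{M}\left(\frac MD\right)^{\alpha}\big)$ queries.
\end{lemma}

Set
\[
d=\lceil M/c\rceil,\qquad t=\lfloor d/(32k)\rfloor,\qquad \ell=\lfloor nk/t\rfloor.
\]
Since $64nk\le M\le cn$, we have $64k\le d\le\min\{n,2M/c\}$. Therefore
\[
t\ge\frac d{64k}\ge\delta d,\qquad 1\le\ell\le\frac{64nk^2}{d}\le\frac{64nk^2c}{M}.
\]

Split the arcs of $X$ in each column into as few \emph{pieces} of size at most $d$ as possible. There are at most $M/d+c\le2c$ pieces. Run \proc{Test} with threshold $\delta$ on each, and call it \emph{dense} or \emph{sparse} according to the report. A dense piece $p$ has more than $\delta|p|/2$ marked arcs. A sparse piece has at most $\delta d\le t$.

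\begin{definition}
A \emph{scheme} consists of $k$ sequences of sparse pieces, of total length at most $\ell$. These pieces are its \emph{landmarks}. In a sequence $(p_1,p_2,\dots)$, the \emph{rank} of a row $u$ is the least $i$ such that $p_i$ has an unmarked arc in row $u$, or $\infty$ if there is none. The \emph{container} of the scheme consists of
\begin{itemize}
\item all marked arcs of the landmarks, and
\item for every sparse piece and every sequence, the $2t$ arcs of the piece whose rows have the largest ranks. Ties are broken by a fixed order of $V$, and a piece with fewer than $2t$ arcs is taken whole.
\end{itemize}
\end{definition}

Computing a container requires knowing the marked arcs of its landmarks only.

\begin{lemma}\label{lem:scheme}
There are at most $(2nk+1)^\ell$ schemes, and each container has size at most $M/2$. For every set $R$ of marked arcs in sparse pieces, some scheme whose landmarks all meet $R$ has a container that includes $R$.
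\end{lemma}

\begin{proof}
A scheme is determined by a list of at most $\ell$ pairs, each consisting of a piece and a sequence number. This gives the count. A container has size at most
\[
\ell t+2c\cdot k\cdot2t\le nk+cd/8\le M/2.
\]

For the last statement, take the $k$ sequences of columns that witness the monotonicity of $H$. Replace each column by those of its pieces that meet $R$. Scan each sequence separately, with all rows initially \emph{live}. Select the current piece as a landmark if it has more than $t$ unmarked arcs in live rows. The rows of those arcs then become \emph{dead}. Each sequence has at most $n/t$ landmarks, so the selected pieces form a scheme.

The container includes the arcs of $R$ that lie in landmarks. Consider a piece $p$ that is not selected, at the moment it is scanned. If $p$ has an arc in a dead row, then an earlier piece has an unmarked arc in that row. That piece belongs to an earlier column, because pieces of one column use different rows. By monotonicity, the arc of $p$ is unmarked. So all marked arcs of $p$ lie in live rows.

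In live rows, $p$ has at most $t$ unmarked arcs and at most $t$ marked arcs. If $i$ landmarks have been selected so far in this sequence, then the dead rows have rank at most $i$, and the live rows have rank greater than $i$. Hence the container includes every arc of $p$ in a live row, and in particular all of $R\cap p$.
\end{proof}

\begin{algorithm}[ht]
\caption{Halving the Search Space}\label{alg:shrink}
\begin{algorithmic}[1]
\Function{Shrink}{$X$}
\State split $X$ into pieces and run $\proc{Test}(p,\delta)$ on every piece $p$
\State $Y'\gets$ the union of the dense pieces
\State sample a set $R$ from $X\setminus Y'$ by Lemma~\ref{lem:draw}, with $B=\ell\ln(2nk+1)$
\If{some call returned $\bot$}
\State \Return $(\varnothing,Y')$
\EndIf
\State run $\proc{Collect}(p,\delta d)$ on every piece $p$ that meets $R$
\State find a scheme whose landmarks meet $R$ and whose container $X'$ includes $R$
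\State \Return $(X',Y')$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Consider Algorithm~\ref{alg:shrink}. By Lemma~\ref{lem:scheme}, the required scheme exists and $|X'|\le M/2$. Exhaustive search finds it without further queries. The bound on $|Y'|$ holds for each dense piece, and so for their union.

Apply Lemma~\ref{lem:draw} to the containers of \emph{all} schemes. This family is fixed by $H$ and the outcomes of the tests, before $R$ is drawn. So at most $\tau$ marked arcs are lost, whichever scheme is chosen.

The tests cost $\tO(c\delta^{-\alpha})=\tO(nk^{2\alpha})$. Since $D\le32\lambda=\tO(M)$, sampling costs $\tO(\ell(M/D)^\alpha)$. At most $\tO(\ell)$ pieces meet $R$. Each contains a marked arc, so $\delta d\ge1$ whenever \proc{Collect} is called. These calls cost
\[
\tO\big(\ell\,d^\alpha(\delta d)^{1-\alpha}\big)=\tO\big(nk^2\delta^{1-\alpha}\big)=\tO(nk^{2\alpha})
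\]
in total.
\end{proof}

\subsection{Containers from Chain Decompositions}

In the dense pieces, marked arcs are cheap to sample. There we can afford to describe the position of every column.

\begin{lemma}\label{lem:trim}
Let $Y\subseteq F$ and let $T\ge1$ be an integer. With high probability, $\proc{Trim}(Y,T)$ returns a subset of $Y$ of size at most $nkT+D$ that omits at most $\tau$ arcs of $H\cap Y$. It uses $\tO((n+D/T)(1+|Y|/D)^\alpha)$ queries.
\end{lemma}

\begin{proof}
Any partition of the columns into $k$ sequences divides $Y$ into $nk$ ordered lists, one for each row and sequence. Form a container by taking the first $T$ arcs of every list, together with prefixes of at most $D/T$ lists whose lengths sum to at most $D$. Every container has size at most $nkT+D$. Over all partitions and prefixes there are at most $(nk)^n(n^2k+1)^{D/T}$ containers, and all can be computed without queries.

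For the partition that witnesses monotonicity, the marked arcs form a prefix of each list. At most $D/T$ of these prefixes are longer than $T$. So some container includes $H\cap Y$.

Sample by Lemma~\ref{lem:draw}, with $B=O((n+D/T)\log n)$. Return the empty set if some call returns $\bot$. Otherwise return any container that includes all the sampled arcs.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:find}}

\begin{algorithm}[ht]
\caption{Finding All but $D/2$ Marked Arcs}\label{alg:find}
\begin{algorithmic}[1]
\Function{Find}{$F,c,D$}
\State $X\gets F$, $Y\gets\varnothing$
\While{$|X|>64nk\cdot\max\{1,kc/D\}$}
\State $(X,Y')\gets\proc{Shrink}(X)$
\State $Y\gets Y\cup Y'$
\EndWhile
\If{$D>n$}
\For{$j=\lceil\log_2k\rceil,\dots,1,0$}
\State $Y\gets\proc{Trim}(Y,2^j)$
\EndFor
\EndIf
\State \Return $\proc{Collect}(X\cup Y,D)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
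Algorithm~\ref{alg:find} calls \proc{Shrink} at most $2L$ times, since $|F|\le n^2$. It calls \proc{Trim} at most $L+1\le2L$ times. So at most $4L\tau=D/2$ marked arcs are lost, and the last line returns all the others.

\paragraph{Efficiency.}
Each call to \proc{Shrink} has $M\ge nk^2c/D$. The second term of its cost is $nk^2c/D$ when $\alpha=1$. When $\alpha=1/2$, it is
\[
\frac{nk^2c}{\sqrt{MD}}\le\sqrt{nk^2c}\le nk.
\]

The sets $Y'$ from different calls are disjoint. So $|Y|\le2D/\delta=128k^2D$ when the first loop ends.

Suppose that $D>n$. The first call to \proc{Trim} has $T\ge k$. Then $D/T=\tO(n)$, and the call costs $\tO(nk^{2\alpha})$. Each later call has $T\le k$ and $|Y|\le2nkT+D$. Up to polylogarithmic factors, its cost is
\[
\Big(n+\frac DT\Big)\Big(1+\frac{nkT}{D}\Big)^{\alpha}
\le n(1+k^2)^\alpha+\frac DT\Big(1+\frac{nkT}{D}\Big)=\tO(nk^{2\alpha}).
\]

At the last line, $|X|=O(nk+nk^2c/D)$. Moreover, $|Y|\le nk+D$ if $D>n$, and $|Y|\le128k^2D$ if $D\le n$. In both cases
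\[
|X\cup Y|=\tO\big(nk^2(1+c/D)\big)\qquad\text{and}\qquad |X\cup Y|\cdot D=\tO(n^2k^2).
\]
The first bound is the classical cost of \proc{Collect}, and the square root of the second is its quantum cost. This proves Lemma~\ref{lem:find}.\qed

\section{Classical Algorithms}

From now on every cover relation of $\cP$ is an edge of $G$, and all queries are classical.

\subsection{Repairing a Prediction}

The next lemma extends the repair algorithm of Lu, Ren, Sun and Zhang~\cite{LRSZ} to posets. A related extension, which needs a bound on the errors at each vertex, appears in~\cite{JWZZ}.

\begin{lemma}\label{lem:repair}
Suppose that we are given a set $E'\subseteq E$ and a predicted direction for each of its edges. Assume that
\begin{itemize}
\item at most $D$ predictions $u\to v$ fail to satisfy $u\prec v$, and
\item the poset $\cP'$ on $V$ generated by the true relations on $E'$ has width at most $k$.
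\end{itemize}
Then we can recover $\cP$ with $O(nk\log^2n+D)$ queries, with high probability.
\end{lemma}

\begin{proof}
Let $N(v)$ be the set of predicted in-neighbors of $v$, and let $N^+(v)=\{u\in N(v):u\prec v\}$. We grow a set $S$, initially empty, such that for every $v\in S$ the relations on all edges predicted to enter $v$ are known. In particular, we know the relations on all edges of $E'$ inside $S$. Let $\cP_S$ be the poset on $V$ that these edges generate.

Call $v\notin S$ \emph{ready} if $N^+(v)$ has width at most $k$ in $\cP_S$. In each step we add the ready vertex of smallest index to $S$. A ready vertex exists whenever $S\ne V$. To see this, let $v$ be a $\cP'$-minimal element of $V\setminus S$. The elements below $v$ in $\cP'$ form a down-set contained in $S$. On this down-set $\cP_S$ equals $\cP'$, and it includes $N^+(v)$.

\emph{Testing readiness.} Give each list $N(v)$ a uniformly random order. To test $v$, resume a scan of its list. Let $K(v)$ be the elements that this scan has confirmed by a query to be below $v$. Before examining the next element $u$, check whether $K(v)$ has more than $k$ maximal elements in $\cP_S$. If it does, then $v$ is not ready, and we pause the scan. Otherwise, if $u$ lies below an element of $K(v)$ in $\cP_S$, infer that $u\prec v$. In the remaining case, query $\{u,v\}$.

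If the scan ends, we know all relations between $N(v)$ and $v$, and can decide readiness without queries. The scan of a ready vertex never pauses, so the invariant on $S$ is maintained. The test is always correct. Hence the sequence of sets $S$ does not depend on the random orders.

\emph{Counting queries.} Wrong predictions account for at most $D$ queries. Fix $v$, and let $u_1,u_2,\dots$ be the elements of $N^+(v)$ in scanning order. For $a=1,2,4,\dots$, consider the block of indices $a<i\le2a$.

At the moment $u_{a+1}$ is examined, let $Z$ be the down-set of $\cP_S$ generated by $K(v)$. It contains $u_1,\dots,u_a$. No element of $Z$ is queried later in this scan, because $K(v)$ and $\cP_S$ only grow. Also, $Z$ is generated by at most $k$ elements. So it belongs to a family of at most $n(n+1)^k$ sets that does not depend on the random orders.

Fix a set $Z$ in this family, and condition on the unordered set of elements with index at most $2a$. The block occupies at most half of these positions. So the probability that $u_1,\dots,u_a\in Z$ while at least $r$ elements of the block lie outside $Z$ is at most $2^{-r}$. Take $r=\Theta(k\log n)$ and a union bound over $Z$, $a$ and $v$. With high probability every block causes $O(k\log n)$ queries, which gives $O(nk\log^2n)$ in total.

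\emph{Finishing.} When $S=V$ we know $\cP'$, and can partition it into $k$ chains. These are also chains of $\cP$. On each chain, the $G$-neighbors of a vertex $v$ form three consecutive groups: those below $v$, those incomparable with $v$, and those above $v$. As in~\cite{JWZZ}, two binary searches for each vertex and chain determine the relations on all of $E$. This costs $O(nk\log n)$ queries, and the transitive closure is $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Compute $\cQ$ by Lemma~\ref{lem:label}. At most $\iota+4n$ edges are incomparable in $\cQ$, and we query all of them. Let $E'$ consist of those found comparable, in their true directions, and the edges comparable in $\cQ$, directed by $\cQ$. Then $E'$ includes every comparable edge, so $\cP'=\cP$. Apply Lemma~\ref{lem:repair} with $D=4n$.

If $\iota=0$, the true labels are also those of any fixed linear extension of $\cP$. So we can apply Lemma~\ref{lem:label} with width $1$, at a cost of $\tO(n)$ queries, and then Lemma~\ref{lem:repair} with $E'=E$.
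\end{proof}

\subsection{Posets of Width Two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Compute $\cQ$ by Lemma~\ref{lem:label} with $k=2$. Let $I$ be the set of edges that are incomparable in $\cQ$. Since $\cQ$ is a union of two chains, $(V,I)$ is bipartite.

Go through the edges of $I$ while growing a forest, initially with no edges. Skip an edge if its ends are already connected in the forest. Otherwise query it, and add it to the forest if its ends are incomparable. Each query either adds a forest edge or exposes an error of $\cQ$. So there are at most $5n$ queries.

Let $E'$ consist of $E\setminus I$, directed by $\cQ$, and the queried edges found comparable, in their true directions. At most $4n$ of these predictions are wrong. It remains to check that $\cP'$ has width at most two.

Cover $\cP$ by two maximal chains $C_1$ and $C_2$, which may overlap. Consecutive elements of a maximal chain form a cover relation, so both chains are paths in $G$. Every forest edge joins incomparable elements, and therefore joins $C_1\setminus C_2$ to $C_2\setminus C_1$.

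A skipped edge closes a cycle in the bipartite graph $(V,I)$. The forest path between its ends thus has odd length. Hence a skipped edge also joins $C_1\setminus C_2$ to $C_2\setminus C_1$, and lies on neither chain. So $E'$ contains both paths, and $\cP'$ has width at most two. Lemma~\ref{lem:repair} now recovers $\cP$ with $O(n\log^2n)$ further queries.
\end{proof}

\begin{remark}
The parity step is where the argument stops at $k=2$. With three chains, a complete bipartite subgraph of $(V,I)$ can have its sides on the first two chains, except for one vertex on each side that lies on the third. All its edges but one can then be incomparable, and a verified spanning tree does not locate the exception.
\end{remark}

\subsection{Finding the Minimal Elements}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemma~\ref{lem:label}, compute a labeling with at most $n$ errors of each kind. For every $v$, query the arcs labeled $1$ in column $v$ until one is confirmed or none is left. This takes at most $2n$ queries. Let $S$ be the set of vertices for which no arc was confirmed, and put $D=n$.

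Let $F_S$ be the set of arcs labeled $0$ whose column is in $S$, and let $H_S\subseteq F_S$ be those with true label $1$. Every arc with true label $1$ and column in $S$ belongs to $H_S$. We maintain two invariants: $S$ contains all minimal elements, and $|H_S|\le D$. Both hold initially. By the promise, every non-minimal vertex of $S$ is the column of an arc of $H_S$. There are at most $k$ minimal elements, so
\[
|S|\le k+D.
\]

While $D\ge k$, run $\proc{Find}(F_S,|S|,D)$, remove the columns of the returned arcs from $S$, and halve $D$. Lemmas~\ref{lem:monotone} and~\ref{lem:find} show that this preserves the invariants. Since $|S|\le2D$, each of the $O(\log n)$ calls costs $\tO(nk^2)$ queries.

When the loop ends, $|S|<2k$. Querying all edges incident to $S$ takes fewer than $2nk$ queries and shows which of its vertices are minimal.
\end{proof}

\begin{thebibliography}{BBCMW01}

\bibitem[ATT95]{ATT}
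M.~Aigner, E.~Triesch, and Z.~Tuza.
Searching for acyclic orientations of graphs.
\emph{Discrete Math.}, 144:3--10, 1995.

\bibitem[BBCMW01]{BBCMW}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4):778--797, 2001.

\bibitem[BBHT98]{BBHT}
M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp.
Tight bounds on quantum searching.
\emph{Fortschr. Phys.}, 46:493--505, 1998.

\bibitem[BEHW87]{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Occam's razor.
\emph{Inf. Process. Lett.}, 24(6):377--380, 1987.

\bibitem[BF26a]{BFa}
S.~Behnezhad and S.~Ferrante.
Generalized sorting via four-cycles.
arXiv:2611.06745, 2026.

\bibitem[BF26b]{BFb}
S.~Behnezhad and S.~Ferrante.
Optimal generalized sorting in polynomial time.
arXiv:2612.27929, 2026.

\bibitem[BHMT02]{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp.
Quantum amplitude amplification and estimation.
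\emph{Contemp. Math.}, 305:53--74, 2002.

\bibitem[BR16]{BR}
I.~Banerjee and D.~S. Richards.
Sorting under forbidden comparisons.
In \emph{SWAT}, pages 22:1--22:13, 2016.

\bibitem[DKMRV11]{DKMRV}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~J. Riesenfeld, and E.~Verbin.
Sorting and selection in posets.
\emph{SIAM J. Comput.}, 40(3):597--622, 2011.

\bibitem[DM26]{DM}
M.~Daliri and L.~Mackey.
Optimal generalized sorting.
arXiv:2612.06291, 2026.

\bibitem[FT88]{FT}
U.~Faigle and G.~Tur\'an.
Sorting and recognition problems for ordered sets.
\emph{SIAM J. Comput.}, 17(1):100--113, 1988.

\bibitem[FZGW26]{FZGW}
L.~Fan, J.~Zou, J.~Gao, and J.~Wang.
The randomized query complexity of finding minimal elements in bounded-width posets.
arXiv:2608.26981, 2026.

\bibitem[HKK11]{HKK}
Z.~Huang, S.~Kannan, and S.~Khanna.
Algorithms for the generalized sorting problem.
In \emph{FOCS}, pages 738--747, 2011.

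\bibitem[HNS02]{HNS}
P.~H{\o}yer, J.~Neerbek, and Y.~Shi.
Quantum complexities of ordered searching, sorting, and element distinctness.
\emph{Algorithmica}, 34(4):429--448, 2002.

\bibitem[JWZZ24]{JWZZ}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang.
Algorithms for the generalized poset sorting problem.
In \emph{ICALP}, 2024. arXiv:2304.01623.

\bibitem[KMS98]{KMS}
J.~Koml\'os, Y.~Ma, and E.~Szemer\'edi.
Matching nuts and bolts in $O(n\log n)$ time.
\emph{SIAM J. Discrete Math.}, 11(3):347--372, 1998.

\bibitem[KN21]{KN}
W.~Kuszmaul and S.~Narayanan.
Stochastic and worst-case generalized sorting revisited.
In \emph{FOCS}, pages 1056--1067, 2021.

\bibitem[Kot14]{Kot}
R.~Kothari.
An optimal quantum algorithm for the oracle identification problem.
In \emph{STACS}, 2014.

\bibitem[KPS26]{KPS}
Khanna, Putterman, and Song.
Manuscript on generalized sorting, 2026. Cited as described in~\cite{BFb,DM}.

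\bibitem[LRSZ21]{LRSZ}
P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang.
Generalized sorting with predictions.
In \emph{SOSA}, pages 111--117, 2021.

\bibitem[Mum26]{Mum}
Mumey.
Manuscript on generalized sorting, 2026. Cited as described in~\cite{DM}.

\end{thebibliography}
\end{document}
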